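\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}

\title{Fourier--Mukai partners of projective bundles\\ over abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

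\begin{abstract}
We determine the Fourier--Mukai partners of $\PP(\mc E)$ for every vector bundle $\mc E$ on an abelian variety, in every characteristic. Over an elliptic curve we list and count them. In general there are finitely many, and outside characteristic $2$ each is a pull-back of $\PP(\mc E)$ to a partner of the base. In characteristic $2$ a partner can fail to be a projective space bundle, and the ranks in which this occurs are exactly $2$ and $4$.
\end{abstract}

\section{Introduction}
\subsection{Motivations and results}
Fix an algebraically closed field $k$ of characteristic $p\ge0$. Two smooth projective varieties are \emph{Fourier--Mukai partners} when their bounded derived categories are equivalent, and $\FM(X)$ stands for the set of partners of $X$ up to isomorphism. This set has one element when $\pm K_X$ is ample (\cite{BO01}). For abelian varieties it is governed by symplectic isomorphisms (\cite{Po96,Or02}). A projective bundle over an abelian variety combines the two situations.

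Uehara \cite{Ue17} treats $\PP^1$-bundles over a complex elliptic curve. Only the surfaces $\PP(\mc O\oplus\mc L)$ with $\mc L$ of finite order $m>4$ can have non-trivial partners, and these are the $\PP(\mc O\oplus\mc L^i)$ with $i$ prime to $m$. Uehara and Watanabe \cite{UW23} extend this to all characteristics. They also show, for $n\le2$, that two derived equivalent $\PP^n$-bundles over abelian varieties have derived equivalent bases. Both classifications rest on the theory of elliptic surfaces. Ito and Olander \cite{IO26} reprove a part of Uehara's theorem by another method. In higher dimension, Zuo \cite{Zu26} classifies the partners of certain complex moduli spaces of bundles on curves. These are finite quotients of the product of a Fano variety and an abelian variety, and the argument uses that the quotient of the Fano factor is terminal.

We remove the restrictions on the rank and on the dimension of the base. Over an elliptic curve the answer is as follows, where $[i]$ is multiplication by $i$.

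\begin{thm}\label{thm:elliptic}
Let $\mc E$ be a vector bundle of any rank $d\ge2$ on an elliptic curve $E$, and put $X=\PP(\mc E)$. If none of the bundles $\PP([m]^*\mc E)\to E$ with $m>0$ is trivial, then $\FM(X)=\{X\}$. Otherwise, take the least $m>0$ for which it is trivial. Then
$$
\FM(X)=\{\PP([i]^*\mc E)\mid i\in(\Z/m\Z)^*\}/\cong,
$$
and $|\FM(X)|=\varphi(m)/|H_{\mc E}|$. Here $\varphi$ is Euler's function, and $H_{\mc E}$ is the group of those $i\in(\Z/m\Z)^*$ for which $[i]^*\mc E\cong\psi^*\mc E\otimes\mc N$ with some group automorphism $\psi$ of $E$ and some $\mc N\in\Pic E$.
\end{thm}

Remark \ref{rem:m} lists the bundles for which $m$ exists. As an application, the symmetric power $\operatorname{Sym}^dE$ is determined by its derived category if and only if $d$ divides $24$ (Remark \ref{rem:sym}).

For a general base we need an analogue of Bridgeland's relative moduli spaces \cite{Br98}. Let $X$ be a smooth projective variety, $C\subset\Aut^0X$ an abelian subvariety, and $\delta\in\NS(C)_\Q$. Every $C$-orbit is an abelian variety isogenous to $C$. Let $\mc S_X(C,\delta)$ be the set of simple semi-homogeneous bundles of slope $\delta$ on the orbits, viewed as sheaves on $X$. We call $(C,\delta)$ \emph{admissible} if there is an object $P\in D(X)$ with
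$$
\chi(P,S)=1\quad\text{for all }S\in\mc S_X(C,\delta).
$$
In this case these sheaves have a smooth projective fine moduli space $J_X(C,\delta)$ (Proposition \ref{prop:J}). For $C=0$ it is $X$ itself.

\begin{thm}\label{thm:abelian}
Let $\mc E$ be a vector bundle of rank $d\ge2$ on an abelian variety $A$, and put $X=\PP(\mc E)$.
\begin{enumerate}
\item[(i)] $\FM(X)$ is finite, and consists of the $J_X(C,\delta)$ with $(C,\delta)$ admissible.
\item[(ii)] If $p\ne2$, every partner of $X$ is isomorphic to $\PP(\psi^*\mc E)$ for an abelian variety $A'\in\FM(A)$ and a morphism $\psi\colon A'\to A$.
\item[(iii)] If $p=2$ and $d\ne2,4$, every partner of $X$ is an \'etale locally trivial $\PP^{d-1}$-bundle over an abelian variety $A'\in\FM(A)$.
\item[(iv)] If $p=2$, then for each $d\in\{2,4\}$ there are $A$ and $\mc E$ such that some partner of $X$ is not a projective space bundle over any abelian variety.
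\end{enumerate}
\end{thm}

Part (i) is a special case of the following result, which we prove first.

\begin{thm}\label{thm:general}
Let $X$ be a smooth projective variety such that $K_X\cdot Z\ne0$ for every integral curve $Z$ contracted by the Albanese morphism. Then $\FM(X)$ is finite, and consists of the $J_X(C,\delta)$ with $(C,\delta)$ admissible.
\end{thm}

\subsection{Notation and conventions}
Points are closed unless stated otherwise. Kernels, stabilizers and intersections of subgroups are scheme-theoretic, and $|G|$ is the order of a finite group scheme $G$. The groups $\Aut^0X$ and $\Pic^0X$ carry their reduced structures. For $f\colon\PP(\mc E)\to A$ our convention is $f_*\mc O(1)=\mc E$.

We write $D(X)$ for the bounded derived category of coherent sheaves and $\Phi^{\mc U}$ for the integral functor with kernel $\mc U$. Equivalences are exact and $k$-linear. A point $(c,\xi)\in\Aut^0X\times\Pic^0X$ acts on $D(X)$ by $T_{(c,\xi)}=c_*(-)\otimes\xi$.

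For an abelian variety $B$, we write $\hat B$ for the dual and $t_x$ for a translation. A line bundle $\mc N$ defines $\phi_{\mc N}\colon B\to\hat B$, $x\mapsto t_x^*\mc N\otimes\mc N^{-1}$.

\section{Preliminaries}
\subsection{Fourier--Mukai transforms}

\begin{thm}\label{thm:known}
Let $\Phi\colon D(Y)\to D(X)$ be an equivalence between smooth projective varieties.
\begin{enumerate}
\item[(i)] Conjugation by $\Phi$ induces an isomorphism of algebraic groups $\Aut^0Y\times\Pic^0Y\cong\Aut^0X\times\Pic^0X$ \emph{(\cite[Th\'eor\`eme 4.18]{Ro11})}.
\item[(ii)] $\dim\Pic^0Y=\dim\Pic^0X$ \emph{(\cite{PS11}, \cite[Appendix]{Ho18})}.
\item[(iii)] If $\Phi(\mc O_y)$ has finite support for every $y\in Y$, then $Y\cong X$ \emph{(\cite[Lemma 4.5, Corollary 5.23]{Hu06})}.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:det}
\begin{enumerate}
\item[(i)] Let $\mc H$ be a coherent sheaf and $\mc N$ a line bundle with $\mc H\otimes\mc N\cong\mc H$. Let $\nu$ be a morphism from a smooth projective curve to $\Supp\mc H$, and put $r=\rk\nu^*\mc H>0$. Then $\nu^*\mc N^r$ is trivial.
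\item[(ii)] If a sheaf $\mc U$ is the kernel of an equivalence $D(Y)\to D(X)$, and the graph of $\sigma\colon X\to Y$ lies in $\Supp\mc U$, then $\sigma^*K_Y\equiv K_X$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take the determinant of $\nu^*\mc H$ modulo torsion. Equivalences commute with Serre functors, so $\mc U\otimes\omega_Y\cong\mc U\otimes\omega_X$. Thus (ii) follows from (i).
\end{proof}

We also need the intersection theorem, with the complement due to Bridgeland and Iyengar.

\begin{thm}[see \cite{BI06}]\label{thm:intersection}
Let $R$ be a noetherian local ring containing a field. Let $0\to F_s\to\dots\to F_0\to0$ be a complex of finite free modules with non-zero homology of finite length. Then $s\ge\dim R$. If $s=\dim R$ and $H_0$ is the residue field, then $R$ is regular and $H_i=0$ for $i>0$.
\end{thm}

\subsection{Semi-homogeneous bundles}
A vector bundle $\mc F$ on an abelian variety $B$ is \emph{semi-homogeneous} if each translate of it is a twist of it by a line bundle. Its \emph{slope} is $[\det\mc F]/\rk\mc F\in\NS(B)_\Q$. We identify the groups $\NS_\Q$ along an isogeny by pull-back. Then pull-back and push-forward by isogenies preserve semi-homogeneity and slope. For $\delta=[\mc N]/l$, let $\Gamma_\delta\subset B\times\hat B$ be the image of $(l,\phi_{\mc N})$. The following results of Mukai hold in every characteristic.

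\begin{thm}[{\cite[\S\S5--7]{Mu78}}]\label{thm:mukai}
Let $\delta\in\NS(B)_\Q$.
\begin{enumerate}
\item[(i)] There is a simple semi-homogeneous bundle $\mc F$ of slope $\delta$, unique up to twisting by $\hat B$. It is Gieseker stable for every polarization, and $\dim\Ext^1(\mc F,\mc F)=\dim B$.
\item[(ii)] Every semi-homogeneous bundle of slope $\delta$ is an iterated extension of simple ones of slope $\delta$.
\item[(iii)] The stabilizer of $\mc F$ in $B\times\hat B$ is $\Gamma_\delta$, and $(\rk\mc F)^2=\deg(\Gamma_\delta\to B)$.
\end{enumerate}
\end{thm}

In particular, the twists of $\mc F$ form a connected component of the moduli scheme of stable sheaves, isomorphic to $(B\times\hat B)/\Gamma_\delta$. The simple bundles in (ii) are the Jordan--H\"older factors, and we call them the \emph{factors}.

\subsection{A technical lemma on finite group schemes}\label{subsec:theta}
Let a finite commutative group scheme $G$ act on the space $W$ of lines in a vector space $V$ of dimension $d$. Then $V$ is a representation of a central extension $\tilde G$ of $G$ by $\mathbb G_m$. Let $e$ be the commutator pairing on $G$, and $G_0$ its radical. A subgroup of $G$ fixes a point of $W$ if and only if it is isotropic, and the same holds for non-zero quotient representations of $V$. Isotropic subgroups lift to $\tilde G$, and subgroups of prime order are isotropic (\cite[\S23, Lemma 1]{Mum70}).

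\begin{lem}\label{lem:fixed}
Suppose that $(p,d)\ne(2,2),(2,4)$. Let $I\subset G$ be a subgroup of prime order acting non-trivially on $W$. Then there are $w,w'\in W$ with $I\not\subset G_w$ and $G_w+I\subset G_{w'}$.
\end{lem}

\begin{proof}
It suffices to find $w$ with $I\not\subset G_w$ and $e(G_w,I)=1$, since $G_w+I$ is then isotropic. This is clear if $I\subset G_0$, so assume $I\not\subset G_0$. Lift $I$ to $\tilde G$.

Suppose that $V$ has a subrepresentation $0\ne V'\subsetneq V$. Choose an eigenvector $\bar v\in V/V'$ of $I$. The stabilizer of $[\bar v]$ is isotropic, and it contains $I$ and $G_{[v]}$ for every lift $v$ of $\bar v$. Hence $e(G_{[v]},I)=1$. If all lifts were eigenvectors of $I$, then $I$ would act on $V'$ by a character, which would force $I\subset G_0$. So some $w=[v]$ works.

Now let $V$ be irreducible. Then $G_0$ acts trivially on $W$. Dividing by it, we may assume that $e$ is non-degenerate, so that $G$ acts faithfully. We show that a general point has trivial stabilizer. Apart from copies of $\alpha_p$, the group $G$ has only finitely many subgroups of prime order. So we may assume $p>0$. The copies of $\alpha_p$ correspond to the lines in
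$$
\mathfrak a=\{D\in\Lie G\mid D^{[p]}=0\}.
$$
Put $r=\dim\mathfrak a$, and assume $r>0$. We must show that the closed set $W_0$ of points fixed by some $\alpha_p$ is not all of $W$.

For an isotropic subgroup $I'$, view $V$ as a sheaf on the Cartier dual of $I'$. It is equivariant for $\tilde G$, which acts transitively on this dual through $e$. Hence it is free. So $|I'|$ divides $d$, and the fixed points of each $\alpha_p$ form a $\PP^{d/p-1}$. Therefore $\dim W_0\le r+d/p-2$, and we are done if $r\le d-d/p$.

Commutators of lifts to $\End V$ define an alternating form on $\mathfrak a$. An isotropic subspace has a common eigenvector, so it defines an isotropic subgroup. Thus $p^s\mid d$ for $s=\lceil r/2\rceil$. This gives $r\le2s\le d-d/p$, unless $p=2$ and $(s,d)$ is $(1,2)$, $(2,4)$ or $(3,8)$.

Only the last case remains. There $r\ge5$ and isotropic subspaces have dimension at most $3$, so $\mathfrak a$ contains two orthogonal hyperbolic planes. Every lift of an element of $\mathfrak a$ has scalar square. Adding scalars, we get lifts $D_i^\pm$ ($i=1,2$) of bases of these planes with $(D_i^\pm)^2=0$ and $[D_i^+,D_i^-]=1$. They generate two commuting copies of $M_2(k)$. So $V=(k^2)^{\otimes3}$, where $D_i^\pm$ are the two off-diagonal matrix units on the $i$-th factor. The orthogonal complement of the two planes acts on the third factor, by matrices of trace zero. Hence all lifts lie in the span of $1$ and $D_1^\pm,D_2^\pm,D_3^\pm$. Let $v_0,v_1$ be the standard basis of $k^2$ and put $v=v_0^{\otimes3}+v_1^{\otimes3}$. The seven vectors $v$, $D_i^\pm v$ are linearly independent, so $[v]\notin W_0$.
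\end{proof}

\section{Proof of Theorem \ref{thm:general}}
\subsection{The moduli spaces}\label{subsec:J}
Let $X$ be any smooth projective variety of dimension $n>0$, with Albanese variety $A$, so that $\Pic^0X=\hat A$. Take a pair $(C,\delta)$ and write $\mc S=\mc S_X(C,\delta)$. For $x\in X$, let $o_x\colon C\to X$ be the orbit map and $C_x$ the stabilizer.

The group $C$ acts on $A$ by translations, through a homomorphism $u\colon C\to A$. The kernel $G$ of $u$ is finite by the Nishi--Matsumura theorem (see \cite{Bri10}), and it contains every $C_x$. It follows that $\hat A$ surjects onto $\Pic^0$ of every orbit. For $\mc N\in\Pic X$, the homomorphism $\eta_{\mc N}\colon C\to\hat A$, $c\mapsto c^*\mc N\otimes\mc N^{-1}$, satisfies
\begin{equation}\label{eqn:eta}
\hat u\circ\eta_{\mc N}=\phi_{o_x^*\mc N}.
\end{equation}
The group $G$ acts faithfully, and it has only finitely many subgroups which are \'etale or of multiplicative type. Hence
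\begin{equation}\label{eqn:generic}
C_x\text{ and its Cartier dual are connected for general }x.
\end{equation}

Fix a simple semi-homogeneous bundle $\mc F$ of slope $\delta$ on $C$. The sheaves $o_{x*}(\mc F\otimes\xi)$ form a flat family over $X\times\hat C$, and their factors are exactly the members of $\mc S$. Members on the same orbit differ by twists by $\hat A$. So for a member $S$ on the orbit of $x$ we have
\begin{equation}\label{eqn:length}
[o_{x*}\mc F]=\ell_x[S],\qquad \ell_x\in\Z_{>0},
\end{equation}
in the numerical Grothendieck group, and the left side does not depend on $x$. If $(C,\delta)$ is admissible, then $\ell_x$ and $[S]$ are therefore constant.

\begin{rem}\label{rem:admissible}
Suppose that $C$ has a free orbit, as is always the case for $p=0$. By \eqref{eqn:length}, the pair $(C,\delta)$ is then admissible if and only if $\chi(o_x^*P,\mc F)=1$ for some $P\in D(X)$.
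\end{rem}

The next proof follows the method of Bridgeland and Maciocia \cite{BM02}.

\begin{prop}\label{prop:J}
Let $(C,\delta)$ be admissible. Then $\mc S$ is the set of points of a smooth projective subvariety $J_X(C,\delta)$ of the moduli scheme of stable sheaves on $X$. It carries a universal sheaf $\mc U$, and $\Phi^{\mc U}\colon D(J_X(C,\delta))\to D(X)$ is an equivalence.
\end{prop}

\begin{proof}
Let $\mc M$ be the moduli scheme of those stable sheaves which have the Hilbert polynomial of the members of $\mc S$ and satisfy $\chi(P,-)=1$. It is a fine moduli space (\cite{La04}, \cite[\S4.6]{HL10}). The quotients of $o_{x*}(\mc F\otimes\xi)$ with this Hilbert polynomial are among its factors. So the relative Quot scheme has a projective image
$$
R\subset X\times\hat C\times\mc M,
$$
which is finite and surjective over $X\times\hat C$ and projects into $\mc S$. The fibers of $R\to\mc M$ have dimension at most $\dim C$. Indeed, given $S$, the point $x$ lies in $\Supp S$, and for fixed $x$ only finitely many $\xi$ occur, as one sees by taking determinants.

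Choose a component of $R$ dominating $X\times\hat C$, and let $M\subset\mc M$ be its image. This is a projective variety with $\dim M\ge n$. Let $\mc U=\{S_y\}_{y\in M}$ be the universal sheaf, and put $\Phi=\Phi^{\mc U}$. We make two observations.

First, $S_y\otimes\omega_X\cong S_y$ for all $y\in M$. Indeed, the restriction of $\omega_X$ to an orbit is given by a character of $C_x$, so it is trivial on a general orbit by \eqref{eqn:generic}. This settles general $y$, and semicontinuity and stability settle the rest.

Second, for $S\in\mc S$ there are only finitely many $S'\in\mc S$ with $\Ext^*_X(S,S')\ne0$. Indeed, such an $S'$ is $S\otimes\eta$ with $\eta\in\Pic^0O$, where $O=\Supp S$. The groups are computed by a spectral sequence from $H^i(O,\mc End(S)\otimes\bigwedge^jN_{O/X}\otimes\eta)$. The bundle $\mc End(S)\otimes\bigwedge^jN_{O/X}$ is translation invariant, hence an iterated extension of elements of $\Pic^0O$. So these groups vanish for all but finitely many $\eta$.

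The sheaf $\mc U$ is perfect, since it is flat over $M$ and $X$ is smooth. For $S\in\mc S$, let $P_S$ be the dual of the perfect complex $R\mathrm{pr}_{M*}R\mc Hom(\mathrm{pr}_X^*S,\mc U)$. Then $\Hom(P_S,-)=\Hom(S,\Phi(-))$. So the minimal free complex representing $P_S$ at $y$ has $i$-th term of rank $\dim\Ext^i(S,S_y)$, and $P_S$ has finite support. If $S\not\cong S_y$, the terms with $i=0$ and $i=n$ vanish, by stability and Serre duality. Theorem \ref{thm:intersection} then shows that $P_S$ vanishes at $y$.

Now take $S=S_y$, and complete the adjunction map to a triangle $P'\to P_S\to\mc O_y$. The map $\Ext^i(\mc O_y,\mc O_y)\to\Ext^i(S_y,S_y)$ is bijective for $i=0$. For $i=1$ it is the inclusion $T_yM\subset T_y\mc M$. Hence $\Hom(P',\mc O_y)=0$, and so $H^0(P_S)=\mc O_y$. By Theorem \ref{thm:intersection}, $M$ is smooth of dimension $n$ and $P_S\cong\mc O_y$.

Thus $\Phi$ is fully faithful on the spanning class $\{\mc O_y\}$, hence fully faithful. It is an equivalence by the first observation (\cite[Proposition 1.49, Corollary 1.56]{Hu06}). Finally, a member $S$ of $\mc S$ outside $M$ would have $P_S=0$, which is impossible for an equivalence.
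\end{proof}

\subsection{Every partner is a moduli space}
For the rest of this section, $X$ satisfies the hypothesis of Theorem \ref{thm:general}.

\begin{cla}\label{cla:invariant}
Let $L\subset\Aut^0X\times\hat A$ be an abelian subvariety with $\dim L=\dim A$, and let $C$ be its image in $\Aut^0X$. Let $0\ne Q\in D(X)$ be invariant under the points of $L$ and under $\otimes\,\omega_X$. Then the image of $L$ in $C\times\hat C$ is $\Gamma_\delta$ for some $\delta$, and the cohomology sheaves of $Q$ are iterated extensions of members of $\mc S_X(C,\delta)$.
\end{cla}

\begin{proof}
We may assume that $Q$ is a sheaf. Let $N$ be the reduced identity component of $L\cap\hat A$, so that $\dim N=\dim A-\dim C$. Let $Z\subset\Supp Q$ be an integral curve. By Lemma \ref{lem:det}, we have $K_X\cdot Z=0$, and the homomorphism from $N$ to the Jacobian of the normalization of $Z$ vanishes. So $Z$ is not contracted by $X\to A$, but it is contracted by $X\to A\to\hat N$. Hence each component of $\Supp Q$ is finite over a fiber of $A\to\hat N$, and has dimension at most $\dim C$. Being $C$-stable, it is an orbit.

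Filter $Q$ by the powers of the ideal of its reduced support. A non-zero graded piece $\mc G$ on an orbit satisfies $c^*\mc G\cong\mc G\otimes\xi$ for all $(c,\xi)\in L$. Thus it is locally free and semi-homogeneous. If $\delta$ is its slope, taking determinants shows that $L$ maps onto $\Gamma_\delta$. In particular $\delta$ depends only on $L$. Now apply Theorem \ref{thm:mukai}(ii).
\end{proof}

\begin{cla}\label{cla:partner}
Every $Y\in\FM(X)$ is isomorphic to $J_X(C,\delta)$ for some admissible pair $(C,\delta)$.
\end{cla}

\begin{proof}
Let $\Phi\colon D(Y)\to D(X)$ be an equivalence, and let $L$ be the image of $\Pic^0Y$ under Theorem \ref{thm:known}(i). Claim \ref{cla:invariant} applies to every $Q_y=\Phi(\mc O_y)$, with the same pair $(C,\delta)$. Since $Q_y$ is indecomposable, its support is one orbit. Every orbit occurs, because the $Q_y$ form a spanning class.

So for each $S\in\mc S_X(C,\delta)$, some $[Q_y]$ is an integer multiple of $[S]$. As $\chi(\Phi(\mc O_Y),Q_y)=1$, we get $\chi(\Phi(\mc O_Y),S)=\pm1$. The sign is constant by \eqref{eqn:length}, so $(C,\delta)$ is admissible. Finally, $(\Phi^{\mc U})^{-1}(Q_y)$ has finite support for every $y$, and Theorem \ref{thm:known}(iii) applies.
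\end{proof}

\subsection{Finiteness}
For an abelian variety $B$, let $U(B)$ be the group of automorphisms $\gamma=(\gamma_{ij})$ of $B\times\hat B$ with
$$
\gamma^{-1}=\begin{pmatrix}\hat\gamma_{22}&-\hat\gamma_{12}\\-\hat\gamma_{21}&\hat\gamma_{11}\end{pmatrix}.
$$
Up to shift, the kernel of an autoequivalence $\Theta$ of $D(B)$ is a simple sheaf $\mc Q$ (\cite[Proposition 3.2]{Or02}). We say that $\Theta$ \emph{induces} $\gamma$ if $\Theta T_z\cong T_{\gamma z}\Theta$ for all $z\in B\times\hat B$. Equivalently,
\begin{equation}\label{eqn:kernel}
t_{(x,y)}^*\mc Q\cong\mc Q\otimes(\xi^{-1}\boxtimes\eta)\quad\text{whenever }\gamma(x,\xi)=(y,\eta).
\end{equation}
The next lemma goes back to Polishchuk \cite{Po96} and Orlov. We check that Orlov's construction \cite[4.10]{Or02} gives it in every characteristic.

\begin{lem}\label{lem:realize}
Every $\gamma\in U(B)$ is induced by an autoequivalence.
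\end{lem}

\begin{proof}
Suppose first that $\gamma_{12}$ is an isogeny. Then the points $(x,y,\xi^{-1},\eta)$ in \eqref{eqn:kernel} form the subvariety $\Gamma_\delta$ for some $\delta\in\NS(B\times B)_\Q$. Let $\mc Q$ be simple semi-homogeneous of slope $\delta$. It satisfies \eqref{eqn:kernel}, and $(\rk\mc Q)^2=\deg\gamma_{12}$. The bundles $\mc Q|_{x\times B}$ are invariant under $\Gamma'=\gamma(0\times\hat B)$, which has degree $\deg\gamma_{12}$ over $B$. So they are simple by Theorem \ref{thm:mukai}. Their classifying map $B\to(B\times\hat B)/\Gamma'$ is $x\mapsto\gamma(x,0)$, an isomorphism. Thus $\mc Q$ is a universal sheaf, and the proof of Proposition \ref{prop:J} shows that $\Phi^{\mc Q}$ is an equivalence.

In general, take a polarization $\phi\colon\hat B\to B$. Since $\gamma_{11}\hat\gamma_{12}=\gamma_{12}\hat\gamma_{11}$, we have in $\Hom(\hat B,B)\otimes\mathbb C$
$$
(\gamma_{12}+\sqrt{-1}\gamma_{11}\phi)\phi^{-1}(\hat\gamma_{12}-\sqrt{-1}\phi\hat\gamma_{11})=\gamma_{12}\phi^{-1}\hat\gamma_{12}+\gamma_{11}\phi\hat\gamma_{11}.
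$$
The right side is the pull-back of an ample class by the embedding $(\hat\gamma_{12},\hat\gamma_{11})$, so it is invertible. Hence the polynomial $\deg(\gamma_{12}+t\gamma_{11}\phi)$ in $t$ is non-zero. For a large integer $t$, the first case therefore applies to $\beta=\left(\begin{smallmatrix}1&t\phi\\0&1\end{smallmatrix}\right)$ and to $\gamma\beta$.
\end{proof}

Let a subgroup $K\subset B[m]$ act on a projective scheme $W$. For $i\in\Z$, let $X_i$ be the quotient of $B\times W$ by the action $g\cdot(b,w)=(b-g,(ig)w)$. For $w\in W$, let $o_w\colon B\to X_i$ be the map $b\mapsto[b,w]$. The following lemma adapts to group schemes the descent of kernels used in \cite{Pl07,Ue17,Zu26}.

\begin{lem}\label{lem:descent}
Suppose that $i$ is prime to $m$, and that $X_1$ and $X_i$ are smooth varieties. Let $\Theta$ induce $\gamma\in U(B)$, where $\gamma(x,0)=(ix,0)$ on $B[m^2]$. Then there is an equivalence $\Psi\colon D(X_i)\to D(X_1)$ with $\Psi\circ o_{w*}\cong o_{w*}\circ\Theta$ for all $w\in W$.
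\end{lem}

\begin{proof}
The graph of $\gamma$ is reduced and $\mc Q$ is simple. So the isomorphisms \eqref{eqn:kernel} exist in families, locally on the graph. Hence $\mc Q$ is invariant under the group scheme $B[m^2]$, embedded in $B\times B$ by $(1,i)$, and it defines a central extension of $B[m^2]$ by $\mathbb G_m$. The commutator pairing is trivial on $B[m]=mB[m^2]$, so the extension splits over $K$.

Therefore $\mc Q\boxtimes\mc O_W$ descends to a perfect complex on the quotient of $B\times B\times W$ by $g\cdot(b,b',w)=(b-g,b'-ig,(ig)w)$. This quotient is a correspondence between $X_i$ and $X_1$, and we obtain an integral functor $\Psi$. Base change gives $\Psi\circ o_{w*}\cong o_{w*}\circ\Theta$.

The kernel of $\Theta^{-1}$ descends in the same way. By flat base change, either convolution of the two descended kernels is a descent of $\mc O_{\Delta_B}\boxtimes\mc O_W$, that is, a line bundle on the diagonal. So $\Psi$ is an equivalence.
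\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{prop:J} and Claim \ref{cla:partner}, only finiteness remains. Abelian subvarieties of $\Aut^0X$ are central, so there is a largest one, say $B$. Choose a homomorphism $A\to B$ whose composite with $u\colon B\to A$ is $[m]$ for some $m>0$. Let $W$ be the fiber of $X\to A\to B$ over $0$. Then $X=X_1$ in the above notation, with $K=B[m]$.

To a pair $(C,\delta)$ attach the reduced identity component $\Lambda\subset B\times\hat B$ of
$$
\{(c,\xi)\in C\times\hat B\mid(c,\xi|_C)\in\Gamma_\delta\}.
$$
We claim that these $\Lambda$ fall into finitely many classes under $U_{m^2}=\{\gamma\in U(B)\mid\gamma\equiv1\bmod m^2\}$ (compare \cite{Po14}). The group $U(B)$ is arithmetic in the unitary group of a semisimple $\Q$-algebra with involution. Let $\mathbf U$ be the identity component of this reductive group. Write $B=C\times C'$ up to isogeny, and let $\phi$ be a polarization of $C'$. Then $\Lambda$ is the image of $B\times0$ under
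$$
\begin{pmatrix}1&0\\ \phi_\delta&1\end{pmatrix}\times\begin{pmatrix}0&-\phi^{-1}\\ \phi&0\end{pmatrix}\in\mathbf U(\Q).
$$
The stabilizer of $B\times0$ is the parabolic subgroup $\mathbf P$ attached to the cocharacter $\operatorname{diag}(t,t^{-1})$. An arithmetic subgroup has finitely many orbits on $\mathbf U(\Q)/\mathbf P(\Q)$ (\cite[Proposition 15.6]{Bo69}). This proves the claim.

It remains to take admissible pairs $(C_j,\delta_j)$, $j=1,2$, with $\gamma\Lambda_1=\Lambda_2$ for some $\gamma\in U_{m^2}$, and to show that their moduli spaces $J_j$ are isomorphic. Let $\Phi_j\colon D(J_j)\to D(X)$ be the equivalences of Proposition \ref{prop:J}. Take $\Theta$ and $\Psi$ from Lemmas \ref{lem:realize} and \ref{lem:descent} with $i=1$, and put $\Xi=\Phi_2^{-1}\Psi\Phi_1$.

For $\mc G\in\mc S_B(C_1,\delta_1)$, the object $\Theta(\mc G)$ is $\Lambda_2$-invariant. By Claim \ref{cla:invariant} applied to $B$, its cohomology sheaves are iterated extensions of members of $\mc S_B(C_2,\delta_2)$. So $\Xi$ sends the finite length sheaf $T=\Phi_1^{-1}(o_{w*}\mc G)$ to an object with finite support. Each $y\in J_1$ lies in the support of such a $T$. If $z\notin\Supp\Xi(T)$, then $\Xi^{-1}(\mc O_z)$ is orthogonal to $T$, so it vanishes near $y$. Hence $\Supp\Xi(\mc O_y)\subset\Supp\Xi(T)$ is finite, and $J_1\cong J_2$ by Theorem \ref{thm:known}(iii).
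\end{proof}

\section{Proof of Theorem \ref{thm:elliptic}}
Let $X=\PP(\mc E)\to E$ be as in the theorem, and let $W\cong\PP^{d-1}$ be the fiber over $0$.

\begin{cla}\label{cla:m}
The integer $m$ exists if and only if $\Aut^0X$ contains an elliptic curve $F$. In this case $m$ is the exponent of $G=\ker(u\colon F\to E)$. Moreover, $\PP([i]^*\mc E)$ is the variety $X_i$ of Lemma \ref{lem:descent}, formed with $B=F$ and $K=G$.
\end{cla}

\begin{proof}
Suppose that $\PP([N]^*\mc E)$ is trivial. The descent datum $E[N]\times E\to\mathrm{PGL}_d$ is constant along $E$, because $\mathrm{PGL}_d$ is affine. So the translation action of $E$ on $E\times W$ descends to a non-trivial action on $X$.

Conversely, let $F$ be given. Then $X=(F\times W)/G$, and $G$ acts faithfully on $W$. The map $(b,w)\mapsto(ib,w)$ identifies $X_i$ with the pull-back of $X$ by $[i]$. Every morphism $F\to\mathrm{PGL}_d$ is constant, so $X_i\to E$ is trivial if and only if $iG$ acts trivially on $W$, that is, $iG=0$.
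\end{proof}

In particular, $X_i$ depends only on $i$ modulo $m$.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
The projection $X\to E$ is the Albanese morphism, so Theorem \ref{thm:general} applies. If $m$ does not exist, then $C=0$ is the only choice and $\FM(X)=\{X\}$. Otherwise $C$ is $0$ or $F$. Identify $\hat F$ with $F$ by the principal polarization, so that $\mathrm{SL}_2(\Z)\subset U(F)$.

Take coprime integers $a>0$ and $b$, with $b$ prime to $m$. There is a matrix
$$
\gamma=\begin{pmatrix}i&a\\c&b\end{pmatrix}\in\mathrm{SL}_2(\Z)\quad\text{with }m^2\mid c.
$$
Lemma \ref{lem:descent} gives an equivalence $\Psi\colon D(X_i)\to D(X)$. Since $ib\equiv1\bmod m$, every $X_i$ with $i\in(\Z/m\Z)^*$ is a partner of $X$.

Conversely, let $(F,b/a)$ be admissible, with $a>0$ and $b$ coprime. The curve $F$ has at most one connected subgroup of prime order. So $G$ has finitely many subgroups of prime order, and a general orbit is free. By Remark \ref{rem:admissible} there is $P$ with
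$$
b\rk P-a\deg o_x^*\det P=1.
$$
The dual of \eqref{eqn:eta} shows that the integer $\deg o_x^*\det P$ kills $G$. Hence it is divisible by $m$, and $b$ is prime to $m$.

Take $\gamma$ and $\Psi$ as above, and let $\Theta$ be the autoequivalence inducing $\gamma$. For $z\in F$, the object $\Theta(\mc O_z)$ is invariant under $\gamma(0\times\hat F)=\Gamma_{b/a}$. So the cohomology sheaves of $\Psi(\mc O_{[z,w]})=o_{w*}\Theta(\mc O_z)$ are iterated extensions of members of $\mc S_X(F,b/a)$. Theorem \ref{thm:known}(iii), applied to $(\Phi^{\mc U})^{-1}\Psi$, gives $J_X(F,b/a)\cong X_i$.

It remains to count. An isomorphism $X_i\cong X_j$ covers an automorphism $\psi$ of $E$. All translations lift to $X_j$, so we may assume $\psi(0)=0$. Thus $X_i\cong X_j$ if and only if $X_i\cong\psi^*X_j$ over $E$ for some group automorphism $\psi$. Pulling back by an inverse of $j$ modulo $m$, we see that this means $ij^{-1}\in H_{\mc E}$.
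\end{proof}

\begin{rem}\label{rem:m}
The integer $m$ exists if and only if $\mc E$ is semistable (polystable when $p=0$) and its stable factors differ by torsion line bundles.

Indeed, a stable bundle becomes a sum of copies of one line bundle after an isogeny (\cite[Proposition 7.3]{Mu78}). For $p>0$ the map $[p]^*$ kills $H^1(\mc O_E)$, so a power of it trivializes any iterated extension of $\mc O_E$. This gives sufficiency. Conversely, let $[m]^*\mc E\cong\mc N^{\oplus d}$. Then $\mc E$ is semistable, and its factors pull back to sums of copies of $\mc N$, so their determinants agree up to torsion. For $p=0$ the extensions split, since $[m]^*$ is injective on $\Ext^1$.
\end{rem}

\begin{rem}\label{rem:sym}
Let $\mc E$ be stable, so that its degree is prime to $d$. Then $d\mid m^2$. For $i$ prime to $m$, the bundle $[i]^*\mc E$ is semistable of degree $i^2\deg\mc E$, hence stable. Two stable bundles of rank $d$ have isomorphic projectivizations exactly when their degrees agree modulo $d$. So $|\FM(\PP(\mc E))|$ is the number of squares in $(\Z/d\Z)^*$, which equals $1$ exactly when $d\mid24$. This applies to $\operatorname{Sym}^dE$, the projectivization of a stable bundle of rank $d$ and degree $1$.
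\end{rem}

\section{Proof of Theorem \ref{thm:abelian}}
Let $f\colon X=\PP(\mc E)\to A$ be the projection, which is the Albanese morphism. Fix an admissible pair $(C,\delta)$. Put $Y=J_X(C,\delta)$, with universal sheaf $\mc U=\{S_y\}$, and $\Phi=\Phi^{\mc U}$.

Let $A_1=u(C)=C/G$, and let $h\in\NS(C)$ be the class of $o_x^*\mc O(1)$. Then $S_y(j)\in\mc S_X(C,\delta+jh)$, and each pair $(C,\delta+jh)$ is admissible. The sheaf $f_*S_y(j)$ is an iterated extension of members of
$$
\mc S_j:=\mc S_A(A_1,\delta+jh).
$$
In the next two claims we assume $(p,d)\ne(2,2),(2,4)$.

\begin{cla}\label{cla:simple}
For all $y$ and $j$, the sheaf $f_*S_y(j)$ is itself a member of $\mc S_j$.
\end{cla}

\begin{proof}
Let $L\subset C\times\hat A_1$ be the abelian subvariety lying over $\Gamma_\delta\subset C\times\hat C$. Put $\lambda=\deg(L\to C)$ and $K=L\cap(G\times0)$. For a subgroup $H\subset G$, let $H^\perp$ be the kernel of $\hat A_1\to\widehat{C/H}$, which has order $[G:H]$. Put
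$$
\mu(H)=|H|\cdot|L\cap(H\times H^\perp)|.
$$
The subvariety $\Gamma_\delta$ for $C/H$ is $L/(L\cap(H\times H^\perp))$. So by Theorem \ref{thm:mukai}(iii), the simple semi-homogeneous bundles of slope $\delta$ on $C/H$ have rank $r_H$, where
\begin{equation}\label{eqn:rank}
r_H^2=\lambda|H|^2/\mu(H).
\end{equation}
The number $\ell_x=r_0|C_x|/r_{C_x}$ in \eqref{eqn:length} is constant. Hence $\mu(C_x)$ does not depend on $x$.

For $H\subset H'$ we have
\begin{align*}
|L\cap(H'\times H'^\perp)|&\ge[K\cap H':K\cap H]\cdot|L\cap(H\times H'^\perp)|,\\
[H':H]\cdot|L\cap(H\times H'^\perp)|&\ge|L\cap(H\times H^\perp)|.
\end{align*}
Therefore $\mu(H')\ge[K\cap H':K\cap H]\,\mu(H)$. Suppose that $K$ contains a subgroup $I$ of prime order. Then $I$ acts non-trivially on some fiber of $f$, and Lemma \ref{lem:fixed} gives points $x,x'$ of this fiber with $\mu(C_{x'})>\mu(C_x)$. This is a contradiction. So $K=0$, and $r_G^2=\lambda|G|$ by \eqref{eqn:rank}.

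The same argument applies to $\delta+jh$. By \eqref{eqn:eta}, the new $L$ is the image of the old one under $(c,\xi)\mapsto(c,\xi\otimes\eta_{\mc O(j)}(c)|_{A_1})$, so $\lambda$ is unchanged. Thus the rank of the members of $\mc S_j$ on their supports does not depend on $j$. Neither does the rank of $f_*S_y(j)$. So the number $\ell$ of factors of $f_*S_y(j)$ is independent of $j$.

It follows that $\ell$ divides $\chi((f^*P)(-j),S_y)=\chi(P,f_*S_y(j))$ for all $P\in D(A)$ and all $j$. The objects $(f^*P)(-j)$ generate the Grothendieck group of $X$, so admissibility forces $\ell=1$.
\end{proof}

\begin{cla}\label{cla:bundle}
$Y$ is an \'etale locally trivial $\PP^{d-1}$-bundle over an abelian variety $A'\in\FM(A)$.
\end{cla}

\begin{proof}
The set $\mc S_j$ is one orbit of $A\times\hat A$ in the moduli scheme of stable sheaves on $A$. It is therefore an abelian variety $A'_j$, of dimension $\dim A$. By Claim \ref{cla:simple}, the flat family $f_*\mc U(j)$ defines a morphism $g_j\colon Y\to A_j'$. Let $W'$ be a non-empty scheme-theoretic fiber, over $\mc G\in\mc S_j$. Then $\dim W'\ge d-1$, and $f_*\mc U(j)|_{W'}\cong\mc N_j\boxtimes\mc G$ for a line bundle $\mc N_j$ on $W'$.

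The support of $\mc U$ is finite over $Y\times A$. So the multiplication map
\begin{equation}\label{eqn:mult}
\mc E\otimes f_*\mc U(j)\to f_*\mc U(j+1)
\end{equation}
is surjective, with kernel $\mc K=f_*(\mc U(j+1)\otimes\Omega_{X/A})$. It defines a morphism from $W'$ to the Quot scheme $\Sigma$ of quotients of $\mc E\otimes\mc G$ with the Hilbert polynomial of the members of $\mc S_{j+1}$. Beilinson's resolution of the diagonal gives an exact sequence
$$
(f^*\mc K)(-1)\to f^*f_*\mc U(j)\to\mc U(j)\to0,
$$
whose first map is induced by $\mc K\subset\mc E\otimes f_*\mc U(j)$ and $f^*\mc E\to\mc O(1)$. So \eqref{eqn:mult} determines $\mc U$, after any base change. Hence $W'\to\Sigma$ is a proper monomorphism, that is, a closed immersion.

We have $t_{u(c)}^*\mc E\cong\mc E\otimes\eta_{\mc O(1)}(c)$ for $c\in C$. So $\mc E\otimes\mc G$ is semi-homogeneous of slope $\delta+(j+1)h$ on its support, and by comparing ranks it has $d$ factors. As a set, $\Sigma$ is the disjoint union of the spaces of lines in $\Hom(\mc E\otimes\mc G,\mc G')$, where $\mc G'$ runs over the distinct factors. Since $\dim\Sigma\ge d-1$, we must have $\mc E\otimes\mc G\cong\mc G'^{\oplus d}$. The tangent spaces $\Hom(\mc G'^{\oplus(d-1)},\mc G')$ of $\Sigma$ have dimension $d-1$, so $\Sigma\cong\PP^{d-1}$ as a scheme. Therefore $W'=\Sigma$.

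It follows that $g_j$ is surjective and flat with all fibers $\PP^{d-1}$, so it is an \'etale locally trivial bundle. Abelian varieties contain no rational curves, so all the $g_j$ have the same fibers. The universal quotient on $\Sigma$ is $\mc O(1)\boxtimes\mc G'$, whence $\mc N_{j+1}\cong\mc N_j(1)$.

Fix $W'$, and choose $j$ such that $\mc N_j$ is trivial. Put $T=\Phi(\mc O_{W'})(j)$. Then $Rf_*T(-i)$ is $\mc G$ for $i=0$ and vanishes for $0<i<d$. Hence $T\cong f^*\mc G$. Let $P$ be the image of $\Phi(\mc O_Y)(j)$ under the left adjoint of $f^*$. Then
$$
\chi(P,\mc G)=\chi(\mc O_Y,\mc O_{W'})=1.
$$
So $(A_1,\delta+jh)$ is admissible for $A$, and $A'_j\in\FM(A)$ by Proposition \ref{prop:J}.
\end{proof}

The last claim holds for an admissible pair on any smooth projective variety $X$.

\begin{cla}\label{cla:sigma}
If $p\ne2$, there is a morphism $\sigma\colon X\to Y=J_X(C,\delta)$ with $\sigma^*K_Y\equiv K_X$.
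\end{cla}

\begin{proof}
We use the notation of \S\ref{subsec:J}. After a twist we may assume $[-1]^*\mc F\cong\mc F$. Put $\kappa=k(X)$, let $H\subset C_\kappa$ be the stabilizer of the generic point, and let $\pi\colon C_\kappa\to O=C_\kappa/H\subset X_\kappa$ be the orbit map. As in \eqref{eqn:generic}, $H$ and its Cartier dual are connected. So $\pi$ and $\hat\pi$ are bijective on $\bar\kappa$-points.

We first show that over $\bar\kappa$ all factors of $\pi_*\mc F$ are isomorphic. Let $S$ and $S\otimes\eta$ be two of them. Since $H$ is infinitesimal, $\mc F$ is the only factor of $\pi^*\pi_*\mc F$. Hence $\mc F\otimes\hat\pi(\eta)\cong\mc F$, that is, $(0,\hat\pi(\eta))$ lies in the subvariety $\Gamma_\delta$ for $C$. By bijectivity, $(0,\eta)$ lies in the subvariety $\Gamma_\delta$ for $O$. So $S\otimes\eta\cong S$.

In particular $[-1]^*S\cong S$. The connected component of $S$ in the moduli scheme of stable sheaves on $O_{\bar\kappa}$ is a quotient of $\hat O$, on which $[-1]^*$ acts as inversion. Since $p\ne2$, the fixed scheme is \'etale at $S$. So $S$ is defined over the separable closure of $\kappa$, and by uniqueness it is Galois invariant. It therefore gives a $\kappa$-point of $\mc M$, that is, a rational map $\sigma\colon X\dashrightarrow\mc M$.

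The closure of the graph of $\sigma$ lies in $R\cap(X\times0\times\mc M)$, which is finite over $X$. By Zariski's main theorem, $\sigma$ is a morphism to $Y$. For every $x$, the sheaf $S_{\sigma(x)}$ is a quotient of $o_{x*}\mc F$, so its support contains $x$. Now apply Lemma \ref{lem:det}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
Part (i) follows from Theorem \ref{thm:general}, and part (iii) from Claim \ref{cla:bundle}. For the other parts we use the following fact.
\begin{itemize}
\item[($*$)] Let $\tau\colon Z\to Z'$ be a morphism from a $\PP^{d-1}$-bundle to a $\PP^{d'-1}$-bundle, both over abelian varieties, with $d\ge2$ and $\tau^*K_{Z'}\equiv K_Z$. Then $\tau$ maps each fiber isomorphically onto a fiber.
\end{itemize}
Indeed, a fiber maps into a fiber, and $\mc O(d')$ pulls back to $\mc O(d)$. The map is non-constant, so $d'\ge d$. Hence $d'=d$ and the map is linear.

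(ii) Let $Y\in\FM(X)$. By Claim \ref{cla:bundle} it is a $\PP^{d-1}$-bundle over an abelian variety $A'\in\FM(A)$. So Theorem \ref{thm:general} applies to $Y$, and $X\cong J_Y(C',\delta')$ for some admissible pair. Claim \ref{cla:sigma} gives $\tau\colon Y\to X$ with $\tau^*K_X\equiv K_Y$. By ($*$), $\tau$ covers a morphism $\psi\colon A'\to A$ and induces an isomorphism $Y\cong A'\times_AX=\PP(\psi^*\mc E)$.

(iv) Let $E$ be the supersingular curve $y^2+y=x^3$ in characteristic $2$, with Frobenius endomorphism $\pi$. Let $\mc N_0$ be the pull-back of the product principal polarization of $E^2$ by $(x_1,x_2)\mapsto(x_1,x_1+\pi x_2)$. It is ample, with
$$
\chi(\mc N_0)=2,\qquad\phi_{\mc N_0}=\begin{pmatrix}2&\pi\\ \hat\pi&2\end{pmatrix}.
$$
All four entries kill $\alpha_2$, so $\ker\phi_{\mc N_0}=\alpha_2^2$.

Put $B=E^d$, and let $\mc N$ be $\mc N_0$ for $d=2$ and $\mc N_0\boxtimes\mc N_0$ for $d=4$. Then $G=\ker\phi_{\mc N}=\alpha_2^d$ has order $d^2$. The theta group of $\mc N$ has a non-degenerate commutator pairing, and it acts on $V=H^0(\mc N)$, of dimension $d$. So $G$ acts faithfully on the space $W$ of lines in $V$. The bundle $\mc N\otimes V^\vee$ descends to a bundle $\mc E$ on $A=B/G$. We have $X=\PP(\mc E)=(B\times W)/G$, the group $B$ acts faithfully on $X$, and $\mc O_X(1)$ pulls back to $\mc N\boxtimes\mc O_W(1)$.

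We claim that $|G_w|=d$ for all $w=[v]\in W$. Since $G_w$ is isotropic, $|G_w|\le d$. So it suffices to show that $\Lie G\to T_wW=V/kv$ has rank at most $d/2$. This is clear for $d=2$. For $d=4$, write $V=k^2\otimes k^2$. As in the proof of Lemma \ref{lem:fixed}, the lifts of elements of $\Lie G$ lie in $\mathfrak{sl}_2\otimes1+1\otimes\mathfrak{sl}_2$. This space annihilates the quadratic form $\det$ on $V$. Hence the lifts send $v$ into the polar hyperplane $v^\perp$, which contains $v$ because $p=2$. So the rank is at most $2$.

For any orbit $O$ and any $S\in\Pic^0O$ we now get
$$
\chi(\mc O_X(-1),S)=\chi(\mc N)/d=1.
$$
Thus $(B,0)$ is admissible, and $Y=J_X(B,0)$ is a partner of $X$. The stabilizers have constant order, so the orbits form a flat family over $X$. Their structure sheaves define a $B$-invariant morphism $\sigma\colon X\to Y$, and $\sigma^*K_Y\equiv K_X$ by Lemma \ref{lem:det}(ii). If $Y$ were a projective space bundle over an abelian variety, then $\sigma|_W$ would be an embedding by ($*$). This is impossible, since $\sigma|_W$ is $G$-invariant and $G$ acts non-trivially on $W$.
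\end{proof}

\section{Further questions}
For $d=2$, the orbits in the proof of (iv) are the surfaces $E^2/\alpha_2$ studied by Moret-Bailly \cite{MB81}. The equivalence is of the same kind as the one between $\Pic^0$ and $\Pic^{g-1}$ of a curve in \cite{AAFH21}.

Our arguments leave two points open. Claim \ref{cla:sigma} needs $p\ne2$, and we count the partners only over an elliptic curve.

\begin{prob}
\begin{enumerate}
\item[(i)] For $p=2$ and $d\ne2,4$, decide whether every partner of $\PP(\mc E)$ has the form $\PP(\psi^*\mc E)$.
\item[(ii)] Find a formula for $|\FM(\PP(\mc E))|$ when $\dim A\ge2$.
\end{enumerate}
\end{prob}

\end{document}
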